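\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The growth constant of compact real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

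\begin{abstract}
We prove that for every $n\ge 2$, the number of isotopy types of compact
nonsingular real hypersurfaces of $\R^n$ of degree at most $d$ is
$\exp(\kappa_n d^n+o(d^n))$ for a constant $0<\kappa_n<\infty$. The same
constant governs the hypersurfaces whose Newton polytope lies in the dilates
of any given polytope, with the normalized volume in place of $d^n$.

As an application, we show that the number of types with prescribed
asymptotic Betti numbers is described by a concave entropy function, which is
positive on the relative interior of its domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{OK00}, Orevkov and Kharlamov began the asymptotic study of the first
part of Hilbert's sixteenth problem. Rather than listing the isotopy types of
the nonsingular real hypersurfaces of a given degree $d$, they asked how fast
their number grows with $d$. For plane projective curves, they proved that the
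logarithm of this number has order $d^2$. Their upper bound counts the trees
encoding the nesting of the ovals, and their lower bound repeatedly glues four
curves of the same degree by Viro's patchworking \cite{Vir06}.

They later improved the upper bound using Arnold's inequalities \cite{KO04}.
The abstract of that paper describes the number of types as having the form
$\exp(Cd^2+o(d^2))$, but what is proved there is a bound for the upper limit.
In an ambient space of dimension $n\ge3$ there is no encoding by trees. The
standard estimate then comes from counting the components of the complement of
the discriminant with the Milnor--Thom inequality, and it only gives
$\exp(O(d^n\log d))$.

The analogous question for extremal values is better understood. Bihan proved
that the maximum of each Betti number of a projective hypersurface, divided by
$d^n$, has a limit \cite{Bih03}. To our knowledge, no such statement is in the
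literature for the number of types when $n\ge3$.

In this paper we determine the form of the asymptotics for compact
hypersurfaces of the affine space, in every dimension. We also show that the
resulting constant is the same for all shapes of the Newton polytope.

\medskip
We now state the results precisely. Fix an integer $n\ge2$. A \emph{compact
nonsingular hypersurface} of $\R^n$ of degree at most $d$ is a compact, possibly
empty, zero set of a real polynomial of degree at most $d$ having $0$ as a
regular value on $\R^n$. Let $I_n(d)$ be the number of their classes up to
ambient isotopy.

\begin{theorem}\label{thm:1}
There is a constant $\kappa_n$ with $0<\kappa_n\le 2^{3n+1}+1$ such that
\[
\lim_{d\to\infty}\frac{\log I_n(d)}{d^n}=\kappa_n .
\]
\end{theorem}

Our second result concerns sparse polynomials. Let $\T=(\R^\times)^n$ be the
real torus. For $P\subset\R^n$, let $\cT(P)$ be the set of diffeomorphism
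classes of pairs $(\T,\{f=0\})$, where $f$ is a real Laurent polynomial with
exponents in $P$ that is positive outside a compact subset of $\T$ and has $0$
as a regular value. We write $\Vol$ for $n!$ times the Lebesgue measure.

\begin{theorem}\label{thm:2}
For every convex polytope $P\subset\R^n$ of dimension $n$,
\[
\lim_{d\to\infty}\frac{\log\#\cT(dP)}{d^n}=\kappa_n\Vol(P).
\]
\end{theorem}

The count can be refined by the topology of the hypersurface. Let
$b(X)=(b_0(X),\dots,b_{n-1}(X))$ be the vector of Betti numbers of $X$ with
coefficients in $\Z/2\Z$. For $\beta\in\R^n$ and $\varepsilon>0$, let
$I_n(d,\beta,\varepsilon)$ be the number of classes counted by $I_n(d)$ such
that $|b(X)/d^n-\beta|<\varepsilon$.

\begin{theorem}\label{thm:3}
There is a concave upper semicontinuous function
$s\colon\R^n\to\{-\infty\}\cup[0,\kappa_n]$ such that, for all $\beta$,
\[
s(\beta)=\lim_{\varepsilon\to0}\liminf_{d\to\infty}
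\frac{\log I_n(d,\beta,\varepsilon)}{d^n}
=\lim_{\varepsilon\to0}\limsup_{d\to\infty}
\frac{\log I_n(d,\beta,\varepsilon)}{d^n}.
\]
The set $\{s>-\infty\}$ is compact and convex. The function $s$ has maximum
$\kappa_n$, and it is positive on the relative interior of this set.
\end{theorem}

The set $\{s>-\infty\}$ consists of the limit points of the vectors $b(X)/d^n$.
Hence each point of its relative interior is approached by exponentially many
isotopy types, in all large degrees.

The proofs combine two estimates. The first is a supermultiplicativity property
of $\#\cT(P)$ along the subdivisions induced by convex piecewise affine
functions (Proposition~\ref{prop:glue}). It rests on a simple case of
patchworking, in which every piece is enclosed in spheres so that it can be
recognized after gluing. The doubling procedure that we apply to it follows
\cite{OK00}, and the packing of many small simplices into a large polytope
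follows \cite{Bih03}.

The second is an exponential upper bound (Corollary~\ref{cor:upper}). It makes
the constant finite, which is also needed to pass from simplices to arbitrary
polytopes. We prove it in the spirit of Warren's theorem \cite{War68}, by
counting solutions of John's optimality conditions \cite{Joh48}. The point is
that these solutions come in large orbits under a symmetric group. Fibered
powers and their symmetries were used earlier to bound the topology of
projections in \cite{GVZ04,BR18}.

Some natural questions are not settled here. We do not know the value of
$\kappa_n$. Moreover, the argument does not prove the existence of the limit
for arbitrary hypersurfaces of the projective space, nor for rigid isotopy
classes (Remark~\ref{rem:limits}).

In \S\ref{sec:types} we introduce types of hypersurfaces and prove the gluing
property. The upper bound is established in \S\ref{sec:upper}.
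Theorems~\ref{thm:1} and~\ref{thm:2} are proved in \S\ref{sec:limit}, and
Theorem~\ref{thm:3} in \S\ref{sec:betti}.

\section{Hypersurfaces and polytopes}\label{sec:types}

\subsection{Definitions and first properties}

Here we set up the notation and compare hypersurfaces of the torus with those
of the affine space. Put
\[
\Sigma=\conv(0,e_1,\dots,e_n),\qquad \Box=[-2,2]^n,\qquad \sigma=b(S^{n-1}).
\]
Thus $\Vol(\Sigma)=1$. The map $x\mapsto(\log|x_1|,\dots,\log|x_n|)$ identifies
each of the $2^n$ orthants of $\T$ with $\R^n$.

\begin{definition}
A real Laurent polynomial $f$ is \emph{admissible} if it is positive outside a
compact subset of $\T$ and has $0$ as a regular value on $\T$. Its zero set in
$\T$ is denoted by $Z(f)$, and its \emph{type} is the diffeomorphism class of
the pair $(\T,Z(f))$.
\end{definition}

So $\cT(P)$ is the set of types of admissible Laurent polynomials with
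exponents in $P$. A type $\tau$ amounts to a multiset of $2^n$ diffeomorphism
classes of pairs $(\R^n,X)$, one for each orthant. We write $b(\tau)=b(Z(f))$.

Let $\Gamma$ be the group of affine maps $a\mapsto Aa+w$ with $A\in\GL_n(\Z)$
and $w\in2\Z^n$. It acts on Laurent polynomials through their exponents. This
action is a monomial change of coordinates, linear in the logarithmic
coordinates, followed by multiplication by a monomial that is positive on $\T$.
Hence it preserves admissibility and types.

We use the following standard facts of differential topology.

\begin{enumerate}
\item[(a)] Let $f$ be smooth near a compact domain $K$, with no zeros on
$\partial K$ and with $0$ as a regular value. If $g$ is close enough to $f$ in
the $C^1$-norm on $K$, then $0$ is a regular value of $g$ on $K$, and the zero
sets of $f$ and $g$ in $K$ differ by an isotopy supported in $\inte(K)$.
\item[(b)] If $X$ is a compact subset of an open convex set $B\subset\R^n$,
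then the pairs $(B,X)$ and $(\R^n,X)$ are diffeomorphic.
\item[(c)] An orientation-preserving diffeomorphism of $\R^n$ agrees, on any
given compact set, with the end of a compactly supported isotopy.
\end{enumerate}

Let $\cA(d)$ be the set of diffeomorphism classes of pairs $(\R^n,X)$, with $X$
a compact nonsingular hypersurface of degree at most $d$. By (c),
\begin{equation}\label{eq:two}
\#\cA(d)\le I_n(d)\le2\,\#\cA(d),
\end{equation}
and the same holds when the Betti numbers are prescribed.

For $R>2n$ consider the Laurent polynomial
\[
m_R=\sum_{i=1}^n(x_i^2+x_i^{-2})-R,
\]
whose exponents lie in $\Box$. It is proper and strictly convex in the
logarithmic coordinates. Hence $Z(m_R)$ consists of $2^n$ spheres, one in each
orthant, bounding open convex sets in these coordinates. If $f$ is admissible
and $R$ is large, these sets contain $Z(f)$, and $m_Rf$ is admissible. We call
$m_Rf$ an \emph{enclosure} of $f$.

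\begin{lemma}\label{lem:compare}
For every integer $d\ge0$ there are injective maps
\[
\cA(d)\longrightarrow\cT(d\Sigma)\qquad\text{and}\qquad
\cT(d\Sigma)\longrightarrow\cA(d+2n+2).
\]
The first preserves the vector of Betti numbers, and the second adds
$2^n\sigma$ to it.
\end{lemma}

\begin{proof}
Let $X=\{f=0\}$ represent a class in $\cA(d)$, and choose a closed ball
containing $X$. Since $n\ge2$, the sign of $f$ is constant outside this ball,
and we may assume that it is positive. After a translation, the ball lies in
the positive orthant. Then $f$ is admissible, and by (b) its type determines
the class of $(\R^n,X)$. This gives the first map.

Now let $f$ be admissible with exponents in $d\Sigma$, and let $m_Rf$ be an
enclosure. Then $F=(x_1\cdots x_n)^2m_Rf$ is a polynomial of degree at most
$d+2n+2$. It is positive on $\T$ outside a compact domain $K\subset\T$ whose
interior contains $Z(F)$. By continuity, it is nonnegative on
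$\R^n\setminus K$. For small $\varepsilon>0$, fact (a) shows that the zero set
of $F+\varepsilon$ in $\R^n$ is compact, nonsingular and isotopic to $Z(m_Rf)$.

The unbounded component of the complement of this hypersurface is bounded by
the $2^n$ spheres, and it is preserved by every diffeomorphism of pairs. Hence
the class of the hypersurface determines the multiset of the $2^n$ open balls
together with their contents. By (b), this multiset is the type of $f$.
\end{proof}

\subsection{Gluing along coherent families}

We now glue admissible Laurent polynomials whose exponents lie in different
cells of a subdivision.

\begin{definition}
A family $C_1,\dots,C_m$ of polytopes of dimension $n$ is \emph{coherent} if
there are affine functions $\ell_1,\dots,\ell_m$ on $\R^n$ such that
$\ell_j>\ell_k$ on $\inte(C_j)$ for all $k\ne j$.
\end{definition}

Polytopes lying in distinct maximal domains of linearity of a convex piecewise
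affine function are coherent. A common dilate of a coherent family is coherent.

\begin{proposition}\label{prop:glue}
Let $C_1,\dots,C_m$ be a coherent family of polytopes contained in a set $P$.
Let $Q_j\subset\R^n$ and $\psi_j\in\Gamma$ be such that
$\psi_j(Q_j+\Box)\subset\inte(C_j)$ for $j=1,\dots,m$. Then there is a map
\[
\cT(Q_1)\times\dots\times\cT(Q_m)\longrightarrow\cT(P)
\]
whose fibers have at most $(2^nm)!$ elements, and such that the image $\tau$ of
$(\tau_1,\dots,\tau_m)$ satisfies
\begin{equation}\label{eq:add}
b(\tau)=\sum_{j=1}^m b(\tau_j)+2^nm\,\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Choose a Laurent polynomial of type $\tau_j$ with exponents in $Q_j$, and let
$g_j=\sum_ac_{j,a}x^a$ be the transform by $\psi_j$ of one of its enclosures.
Its exponents lie in $\inte(C_j)$. Choose $\rho>0$ such that every $g_j$ is
positive outside the interior of
\[
K=\{x\in\T : |\log|x_i||\le\rho \text{ for all } i\}.
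\]
Write $\ell_j(a)=\langle v_j,a\rangle+\gamma_j$. The vectors $v_j$ are pairwise
distinct, because $\ell_j-\ell_k$ takes both signs for $j\ne k$. For $t>0$ set
\[
F_t(x)=\sum_{j=1}^m\sum_ac_{j,a}\,t^{\ell_j(a)}x^a
=\sum_{j=1}^mt^{\gamma_j}g_j(t^{v_j}x),
\]
where $t^{v}x=(t^{v_1}x_1,\dots,t^{v_n}x_n)$ for $v\in\R^n$. The exponents of
$F_t$ lie in $P$.

For small $t$, the compact sets $t^{-v_j}K$ are pairwise disjoint. Outside the
union of their interiors all the summands are positive, and so is $F_t$. On the
other hand,
\[
t^{-\gamma_j}F_t(t^{-v_j}x)=g_j(x)+\sum_{k\ne j}\sum_a
c_{k,a}\,t^{\ell_k(a)-\ell_j(a)}x^a .
\]
All the exponents of $t$ in the last sum are positive, by coherence. Hence this
function tends to $g_j$ in the $C^1$-norm on $K$ as $t\to0$. By (a), for small
$t$ the Laurent polynomial $F_t$ is admissible, and $Z(F_t)$ is isotopic to the
disjoint union of the sets $t^{-v_j}Z(g_j)$. Let $\tau$ be its type. Then
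\eqref{eq:add} holds.

A diffeomorphism of pairs preserves the union of those components of
$\T\setminus Z(F_t)$ that are not relatively compact. The complement of the
closure of this union consists of the $2^nm$ open balls bounded by the enclosing
spheres. So $\tau$ determines the multiset of these balls together with their
contents. By (b), this is the union of the multisets $\tau_1,\dots,\tau_m$. It
can be ordered in at most $(2^nm)!$ ways, which bounds the fibers.
\end{proof}

\section{An exponential upper bound}\label{sec:upper}

\subsection{Families of positive forms}

In this section we bound the number of connected components of the set of
parameters for which a form is positive definite. We use the bihomogeneous
B\'ezout inequality \cite{MS87} in the following form: a system of $N+L$
polynomial equations on $\mathbb C^N\times\mathbb C^L$, each of degree at most
$\delta$ in the first group of variables and at most $E$ in the second, has at
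most $\binom{N+L}{N}\delta^NE^L$ isolated solutions.

\begin{proposition}\label{prop:warren}
Let $Q(y,X)$ be a real polynomial on $\R^N\times\R^{n+1}$, of degree at most $2$
in $y$ and homogeneous of even degree $e\ge2$ in $X$. Then the set
\[
\cU=\{y\in\R^N : Q(y,X)>0\text{ for all }X\ne0\}
\]
has at most $4^N\exp\big(2^{n+1}(2e+2)^n\big)$ connected components.
\end{proposition}

The proof needs two genericity statements. Put $E=2e+2$. For a real form $H(X)$
of degree $E$ set
\[
G(y,X)=|X|^{E-e}Q(y,X)-H(X),\qquad
W=\{y : G(y,X)\ge0\text{ for all }X\}.
\]
For $y\in W$, a point $X$ of the unit sphere $S^n$ is \emph{active} if
$G(y,X)=0$. Such a point is a minimum of $G(y,\cdot)$ on $\R^{n+1}$, and so
\begin{equation}\label{eq:active}
\nabla_XG(y,X)=0 .
\end{equation}

\begin{lemma}\label{lem:gen1}
For almost every $H$ and every $y\in W$, the origin is not in the convex hull
of the vectors $\nabla_yG(y,X)$ with $X$ active.
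\end{lemma}

\begin{proof}
Suppose that $\sum_{j=1}^k\lambda_j\nabla_yG(y,X_j)=0$, with the $X_j$ active
and $\sum_j\lambda_j=1$. By Carath\'eodory's theorem we may take $k\le N+1$. By
\eqref{eq:active}, the point $(y,X_1,\dots,X_k,\lambda)$ is then critical, with
value $0$, for the function $\sum_j\lambda_jG(y,X_j)$ on
\[
\R^N\times(S^n)^k\times\Big\{\lambda\in\R^k:\sum_j\lambda_j=1\Big\}.
\]
Replacing $H$ by $H+\varepsilon|X|^E$ subtracts the constant $\varepsilon$ from
this function. By Sard's theorem, the exceptional forms meet each line
$H+\R\,|X|^E$ in a set of measure zero. They form a semialgebraic set, and so
the lemma follows from Fubini's theorem.
\end{proof}

For $0\le k\le N$, let $\Omega_k\subset\R^N\times(\R^{n+1})^k$ be the open set
of points $(y,X_1,\dots,X_k)$ for which the vectors $\nabla_yQ(y,X_j)$ are
linearly independent. It does not depend on $H$. For $u\in\R^N$ consider the
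polynomial
\[
\Psi_k(y,X_1,\dots,X_k)=|y-u|^2-\sum_{j=1}^kG(y,X_j).
\]

\begin{lemma}\label{lem:gen2}
For almost every $(u,H)$ and every $k\le N$, all the critical points of $\Psi_k$
in $\Omega_k$ are nondegenerate.
\end{lemma}

\begin{proof}
By parametric transversality, it suffices to show that at each point of
$\Omega_k$, the affine map $(u,H)\mapsto\nabla\Psi_k$ is surjective. The
parameter $u$ only affects $\nabla_y\Psi_k$, and it makes this vector arbitrary.
The parameter $H$ only affects the remaining components, by adding
$(\nabla H(X_j))_j$. So we have to show that these $k$ gradients can be
prescribed independently.

The entries of $\nabla_yQ(y,\cdot)$ are forms of degree $e$. By the definition
of $\Omega_k$, there are linear combinations $P_1,\dots,P_k$ of them with
$P_j(X_i)=\delta_{ij}$. Take $H=P_j^2R$ with $R$ a quadratic form. Its gradient
vanishes at $X_i$ for $i\ne j$. Since $X_j\ne0$, the vector $v=\nabla R(X_j)$ is
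arbitrary, and Euler's identity gives
\[
\nabla H(X_j)=v+\langle v,X_j\rangle\,\nabla P_j(X_j).
\]
This linear function of $v$ has determinant
$1+\langle X_j,\nabla P_j(X_j)\rangle=1+e\ne0$, and so it is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:warren}]
Let $y_1,\dots,y_r$ lie in distinct components of $\cU$. The forms $H$ with
$0<H(X)<Q(y_i,X)$ for all $X\in S^n$ and all $i$ constitute a nonempty open set.
Choose $H$ in it and $u\in\R^N$ satisfying Lemmas~\ref{lem:gen1}
and~\ref{lem:gen2}.

The set $W$ is closed and semialgebraic. It is contained in $\cU$ and contains
the $y_i$'s, so it has at least $r$ components. Each of them contains a point
nearest to $u$, which is a local minimum of $|y-u|^2$ on $W$. It is enough to
bound the number of these local minima.

Let $y$ be one of them. We claim that the origin lies in the convex hull of the
compact set formed by $u-y$ and the vectors $\nabla_yG(y,X)$ with $X$ active.
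Otherwise, there is a vector $w$ having positive scalar product with all of
them. By the compactness of $S^n$, the point $y+tw$ then lies in $W$ for small
$t>0$. It is closer to $u$ than $y$, a contradiction.

By Lemma~\ref{lem:gen1}, the coefficient of $u-y$ in the resulting relation is
nonzero. Carath\'eodory's theorem for cones then gives
\[
2(y-u)=\sum_{j=1}^k\lambda_j\nabla_yG(y,X_j)
\]
with $0\le k\le N$, $\lambda_j>0$, the $X_j$ active, and the vectors
$\nabla_yG(y,X_j)$ linearly independent. Replace $X_j$ by $\lambda_j^{1/E}X_j$.
By homogeneity and \eqref{eq:active}, the point $(y,X_1,\dots,X_k)$ becomes a
critical point of $\Psi_k$ in $\Omega_k$. By Lemma~\ref{lem:gen2}, it is an
isolated complex solution of $\nabla\Psi_k=0$.

The polynomial $\Psi_k$ is invariant under permuting the $X_j$'s and under
multiplying each of them by an $E$-th root of unity. The $X_j$'s are nonzero and
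pairwise nonproportional, because their gradients are independent. Hence the
orbit of our solution consists of $k!\,E^k$ isolated solutions, all with the
same first component $y$.

The equations $\nabla\Psi_k=0$ have degree at most $2$ in $y$, and at most $E$
in the $L=(n+1)k$ remaining variables. By the B\'ezout inequality, the number of
local minima obtained with a given $k$ is at most
\[
\frac{1}{k!\,E^k}\binom{N+L}{N}2^NE^L\le4^N\,\frac{(2^{n+1}E^n)^k}{k!}.
\]
Summing over $k$ completes the proof.
\end{proof}

\subsection{The number of types}

We apply this bound to a family of polynomials whose zero sets are all compact.

\begin{corollary}\label{cor:upper}
For every even integer $d\ge0$,
\[
\log\#\cA(d)\le\binom{d+n}{n}\log4+2^{n+1}(4d+6)^n.
\]
\end{corollary}

\begin{proof}
Write $X=(x_0,x)$ with $x\in\R^n$, and identify the space of forms of degree $d$
in $X$ with $\R^N$, where $N=\binom{d+n}{n}$. For such a form $y$ set
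\[
F_y(X)=|x|^{d+2}+x_0^2\,y(X)\qquad\text{and}\qquad Q(y,X)=|\nabla F_y(X)|^2 .
\]
Then $Q$ satisfies the hypotheses of Proposition~\ref{prop:warren} with
$e=2d+2$.

The gradient of $F_y$ does not vanish when $x_0=0$ and $x\ne0$. By Euler's
identity, $y$ lies in $\cU$ if and only if $0$ is a regular value of
$F_y(1,\cdot)$. Along a path in $\cU$, the zero sets of these polynomials stay
in a fixed ball, and so they are ambient isotopic. Thus each component of $\cU$
gives a single class of hypersurfaces.

Every class in $\cA(d)$ arises in this way. Indeed, it is defined by a
polynomial $f$ that is positive outside a ball. By (a), it is also defined by
$|x|^{d+2}+\varepsilon^{-1}f$ for small $\varepsilon>0$, and this polynomial
equals $F_y(1,\cdot)$ for some $y\in\cU$.
\end{proof}

By Lemma~\ref{lem:compare} and Corollary~\ref{cor:upper}, the number
\begin{equation}\label{eq:kappa}
\kappa_n=\limsup_{d\to\infty}\frac{\log\#\cT(d\Sigma)}{d^n}
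\end{equation}
is at most $2^{3n+1}+1$. Since $\cT(d\Sigma)$ increases with $d$, this upper
limit is the same for $d$ ranging over the real numbers or over the even
integers.

\section{The growth constant}\label{sec:limit}

\subsection{Packing simplices}

We next show that a family of types of one degree produces families with almost
the same growth rate in all large dilates of any polytope.

The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^n$ into unimodular
simplices, called \emph{alcoves}. These are the domains of linearity of the
convex function
\[
\sum_i\varphi(x_i)+\sum_{i<j}\varphi(x_i-x_j),
\]
where $\varphi$ is the piecewise affine interpolation of $t\mapsto t^2$ at the
integers. Hence any finite family of alcoves is coherent. The dilate of an
alcove by a factor $e$ is called an \emph{$e$-alcove}. Put $c=6n+2$.

\begin{lemma}\label{lem:alcove}
Let $d\ge0$ be even and $e=d+c$. For every $e$-alcove $C$ there is
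$\psi\in\Gamma$ with $\psi(d\Sigma+\Box)\subset\inte(C)$. Moreover, $2e\Sigma$
is equivalent under $\Gamma$ to a union of $2^n$ $e$-alcoves.
\end{lemma}

\begin{proof}
The points of $(4,\dots,4)+d\Sigma+\Box$ satisfy $x_i\ge2$ and
$\sum_ix_i\le d+6n$, so they are interior to $e\Sigma$. Since $e$ is even, an
element of $\Gamma$ maps $e\Sigma$ onto $C$. This proves the first claim. For
the second, $2e\Sigma$ is equivalent to $\{0\le x_1\le\dots\le x_n\le2e\}$. This
simplex is a union of $e$-alcoves, and comparing volumes shows that there are
$2^n$ of them.
\end{proof}

\begin{proposition}\label{prop:pack}
There is a constant $C_n$ with the following property. Let $d\ge2$ be even, let
$\cS\subset\cT(d\Sigma)$ be nonempty, and let $P$ be a polytope of dimension
$n$. Then for all large real $D$ there is a nonempty set
$\cS_D\subset\cT(DP)$ such that
\begin{enumerate}
\item $\displaystyle\liminf_{D\to\infty}\frac{\log\#\cS_D}{\Vol(DP)}\ge
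\frac{\log\#\cS-C_n}{(d+2c)^n}$,
\item for all $\tau\in\cS_D$, the distance from $b(\tau)/\Vol(DP)$ to
$(d+2c)^{-n}\conv(b(\cS))$ is at most $C_nd^{-n}+o(1)$, uniformly in $\tau$ as
$D\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $d_0=d$ and $d_{k+1}=2(d_k+c)$. These integers are even, and
$d_k+2c=2^k(d+2c)$. By Lemma~\ref{lem:alcove} and Proposition~\ref{prop:glue},
there is a gluing map
\[
\cT(d_k\Sigma)^{2^n}\longrightarrow\cT(d_{k+1}\Sigma).
\]
Put $\cS^{(0)}=\cS$, and let $\cS^{(k+1)}$ be the image of $(\cS^{(k)})^{2^n}$
under this map. Then
\[
\log\#\cS^{(k+1)}\ge2^n\log\#\cS^{(k)}-\log((4^n)!).
\]
Summing a geometric series, we get for all $k$ that
\begin{equation}\label{eq:double}
2^{-nk}\log\#\cS^{(k)}\ge\log\#\cS-\log((4^n)!).
\end{equation}
Similarly, \eqref{eq:add} shows that for $\tau\in\cS^{(k)}$,
\begin{equation}\label{eq:doubleb}
2^{-nk}b(\tau)\in\conv(b(\cS))+[0,4^n]\,\sigma .
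\end{equation}

Given a large $D$, let $k$ be maximal with $d_k\le\sqrt D$, and put $e=d_k+c$.
Then $e$ has the order of $\sqrt D$. Let $m$ be the number of $e$-alcoves
contained in $DP$. Only $O((D/e)^{n-1})$ such alcoves meet the boundary of $DP$,
and so $m=(1+o(1))\Vol(DP)/e^n$. Therefore
\begin{equation}\label{eq:m}
m\,2^{nk}=(1+o(1))\frac{\Vol(DP)}{(d+2c)^n}
\qquad\text{and}\qquad \log((2^nm)!)=o(D^n).
\end{equation}

Apply Proposition~\ref{prop:glue} to these $m$ alcoves, and let $\cS_D$ be the
image of $(\cS^{(k)})^m$. Then
\[
\log\#\cS_D\ge m\log\#\cS^{(k)}-\log((2^nm)!),
\]
and (1) follows from \eqref{eq:double} and \eqref{eq:m}. By \eqref{eq:add} and
\eqref{eq:doubleb}, for $\tau\in\cS_D$ the vector $b(\tau)/(m2^{nk})$ lies in
$\conv(b(\cS))+[0,4^n+2^n]\,\sigma$. Together with \eqref{eq:m}, this gives (2).
\end{proof}

\subsection{Existence and universality of the limit}

Applying Proposition~\ref{prop:pack} with $\cS=\cT(d\Sigma)$ gives, for every
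even $d\ge2$ and every polytope $P$ of dimension $n$,
\begin{equation}\label{eq:lower}
\liminf_{D\to\infty}\frac{\log\#\cT(DP)}{D^n}\ge
\frac{\log\#\cT(d\Sigma)-C_n}{(d+2c)^n}\,\Vol(P).
\end{equation}
Letting $d$ tend to infinity along a sequence realizing \eqref{eq:kappa}, we
obtain
\begin{equation}\label{eq:lower2}
\liminf_{D\to\infty}\frac{\log\#\cT(DP)}{D^n}\ge\kappa_n\Vol(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:lower2} for $P=\Sigma$, the upper limit in \eqref{eq:kappa} is a
limit. Lemma~\ref{lem:compare} and \eqref{eq:two} then imply that
$d^{-n}\log I_n(d)$ tends to $\kappa_n$. The upper bound for $\kappa_n$ was
proved in \S\ref{sec:upper}.

A union of $k$ disjoint round spheres is a compact nonsingular hypersurface of
degree $2k$. Hence $\#\cT(d\Sigma)$ is unbounded. Choosing an even $d$ with
$\log\#\cT(d\Sigma)>C_n$ in \eqref{eq:lower}, we get $\kappa_n>0$.
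\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In view of \eqref{eq:lower2}, it remains to bound
\[
\lambda=\limsup_{D\to\infty}\frac{\log\#\cT(DP)}{D^n}
\]
from above. We do this by completing $P$ to a simplex.

Let $\varepsilon>0$. Choose a polytope $P^+$ containing $P$ in its interior with
$\Vol(P^+)\le\Vol(P)+\varepsilon$, and a translate $\Sigma'$ of some $r\Sigma$
containing $P^+$. The hyperplanes spanned by the facets of $P^+$ cut $\Sigma'$
into polytopes $C_1=P^+,C_2,\dots,C_m$. These lie in distinct domains of
linearity of the sum of the distances to the hyperplanes, and so they are
coherent.

Set $Q_1=P$. For $j\ge2$ choose polytopes $Q_j\subset\inte(C_j)$ of dimension
$n$ with
\[
\sum_{j\ge2}\Vol(Q_j)\ge r^n-\Vol(P)-2\varepsilon .
\]
For large $D$ we have $DQ_j+\Box\subset\inte(DC_j)$ for all $j$. Also,
$D\Sigma'$ is contained in a translate of $(Dr+2n)\Sigma$ by a vector of
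$2\Z^n$. Proposition~\ref{prop:glue} then gives
\[
\#\cT((Dr+2n)\Sigma)\ge\frac1{(2^nm)!}\prod_{j=1}^m\#\cT(DQ_j).
\]
Take logarithms, divide by $D^n$, and apply \eqref{eq:lower2} to
$Q_2,\dots,Q_m$. Since $m$ does not depend on $D$, we get
\[
\kappa_nr^n\ge\lambda+\kappa_n\big(r^n-\Vol(P)-2\varepsilon\big).
\]
The constant $\kappa_n$ is finite, and so
$\lambda\le\kappa_n(\Vol(P)+2\varepsilon)$. The theorem follows by letting
$\varepsilon$ tend to $0$.
\end{proof}

\begin{example}
The admissible polynomials of degree at most $d$ in each variable realize
$\exp(n!\,\kappa_nd^n+o(d^n))$ types.
\end{example}

\begin{remark}\label{rem:limits}
Compactness is used in Proposition~\ref{prop:glue}, where it allows us to
enclose the pieces and to recover them after gluing. When arbitrary projective
hypersurfaces are patchworked, the pieces are cut open and joined to their
neighbors, and our argument no longer bounds the fibers of the gluing map. For
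rigid isotopy there is a different difficulty: a deformation of the glued
polynomial need not come from deformations of the pieces.
\end{remark}

\section{Betti numbers}\label{sec:betti}

In this last section we prove Theorem~\ref{thm:3}, following the construction
of the entropy function in statistical mechanics \cite{Lan73}. For a polytope
$P$ of dimension $n$ and a set $U\subset\R^n$ put
\[
t(P,U)=\#\{\tau\in\cT(P) : b(\tau)/\Vol(P)\in U\}.
\]
With the convention $\log0=-\infty$, define
\[
s(\beta)=\inf_{U\ni\beta}\ \limsup_{D\to\infty}\frac{\log t(D\Sigma,U)}{D^n},
\]
the infimum being over the open neighborhoods of $\beta$. This function is upper
semicontinuous and takes its values in $\{-\infty\}\cup[0,\kappa_n]$.

\begin{lemma}\label{lem:entropy}
Let $P$ be a polytope of dimension $n$ and $U$ an open neighborhood of $\beta$.
Then
\[
\liminf_{D\to\infty}\frac{\log t(DP,U)}{\Vol(DP)}\ge s(\beta).
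\]
\end{lemma}

\begin{proof}
We may assume that $s(\beta)\ge0$. Let $\varepsilon>0$, and let $B$ be an open
ball centered at $\beta$ whose closure lies in $U$. There are arbitrarily large
$D_0$ for which the set
\[
\cS=\{\tau\in\cT(D_0\Sigma) : b(\tau)/D_0^n\in B\}
\]
is nonempty and satisfies $\log\#\cS\ge(s(\beta)-\varepsilon)D_0^n$.

Let $d$ be the least even integer with $d\ge D_0$, and apply
Proposition~\ref{prop:pack} to $\cS\subset\cT(d\Sigma)$. The set $\conv(b(\cS))$
lies in $D_0^nB$, and $D_0/(d+2c)$ tends to $1$ as $D_0\to\infty$. So for $D_0$
large enough, part (2) of that proposition gives $b(\tau)/\Vol(DP)\in U$ for all
large $D$ and all $\tau\in\cS_D$. Part (1) then shows that the lower limit in
the statement is at least $s(\beta)-2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:entropy} for $P=\Sigma$, the upper limit in the definition of
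$s$ can be replaced by the lower limit. The maps of Lemma~\ref{lem:compare}
change the degree and the Betti numbers by bounded amounts. Together with
\eqref{eq:two}, this gives the two formulae for $s(\beta)$.

To prove concavity, let $\beta_1,\beta_2$ be points where $s$ is finite and let
$0<\theta<1$. Let $U$ be an open neighborhood of
$\theta\beta_1+(1-\theta)\beta_2$. Cut $\Sigma$ by a hyperplane into polytopes
$C_1$ and $C_2$ of volumes $\theta$ and $1-\theta$. They form a coherent family.
Choose polytopes $Q_i\subset\inte(C_i)$ with volumes close to these, and small
open neighborhoods $U_i$ of $\beta_i$. By Proposition~\ref{prop:glue} and
\eqref{eq:add}, for large $D$,
\[
t(D\Sigma,U)\ge\frac{t(DQ_1,U_1)\,t(DQ_2,U_2)}{(2^{n+1})!}.
\]
Applying Lemma~\ref{lem:entropy} and letting $\Vol(Q_i)$ tend to $\Vol(C_i)$, we
obtain
\[
s(\theta\beta_1+(1-\theta)\beta_2)\ge\theta s(\beta_1)+(1-\theta)s(\beta_2).
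\]

The sum of the Betti numbers of a real hypersurface of $\R^n$ of degree $d$ is
at most $d(2d-1)^{n-1}$ \cite{Mil64}. By Lemma~\ref{lem:compare}, the vectors
$b(\tau)/D^n$ with $\tau\in\cT(D\Sigma)$ and $D\ge1$ therefore lie in a fixed
compact set. Hence $\{s>-\infty\}=\{s\ge0\}$ is bounded. It is closed by upper
semicontinuity and convex by concavity, and $s$ attains its maximum at some
point $\beta^*$.

Given $\varepsilon>0$, that fixed compact set is covered by finitely many open
sets $U$ with $\limsup_D D^{-n}\log t(D\Sigma,U)\le s(\beta^*)+\varepsilon$.
Hence $\kappa_n\le s(\beta^*)+\varepsilon$, and so $s(\beta^*)=\kappa_n$.

Finally, a point in the relative interior of $\{s\ge0\}$ can be written as
$\theta\beta^*+(1-\theta)\beta'$ with $0<\theta\le1$ and $s(\beta')\ge0$. By
concavity, the value of $s$ at this point is at least $\theta\kappa_n>0$.
\end{proof}

\end{document}
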